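\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Quat}{\mathbb{H}}
\newcommand{\Oct}{\mathbb{O}}

\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{An Alexandrov Theorem for weighted rank-one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Alexandrov theorem in the complex, quaternionic and octonionic hyperbolic spaces of
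every dimension, for all radial weights $\rho$ such that $\rho/\cosh^{2d} r$ is log-convex. Here
$d$ is the real dimension of the division algebra. These spaces have no reflections in
hypersurfaces, and we slide bisectors instead. In Euclidean and real hyperbolic space the method
works for every radial log-convex weight with a strict minimum at the origin, which settles a
conjecture of Johne and Silini.
\end{abstract}

\maketitle

\section{Introduction}

Geodesic spheres in a rank-one symmetric space have constant mean curvature. Are they the only
closed embedded hypersurfaces with this property in the noncompact case?

In Euclidean and real hyperbolic space the answer is yes, and there are two classical ways to see
it. The first is the reflection method of A.~D.~Aleksandrov \cite{Aleksandrov}. The second uses
integral formulas. It goes back to R.~Reilly \cite{Reilly}, A.~Ros \cite{Ros}, and S.~Montiel and
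A.~Ros \cite{Montiel-Ros}, and S.~Brendle \cite{Brendle-Warped} carried it over to a large class of
warped products.

Both methods break down in the complex, quaternionic and octonionic hyperbolic spaces. There is no
totally geodesic hypersurface in which to reflect, and geodesic spheres are not umbilic, whereas
umbilicity is what the equality case of the usual Heintze--Karcher inequality detects. The
published results we know of therefore put further conditions on the hypersurface. In complex
hyperbolic space X.~Wang \cite[Theorem E]{Wang}, improving on V.~Miquel \cite{Miquel}, treated
Hopf hypersurfaces. D.~Kalaj \cite{Kalaj} treated stable ones, in a recent preprint on the
isoperimetric problem in rank-one spaces.

The same question arises in the presence of a weight. Let $r$ be the distance from an origin $o$,
and let $\rho=\exp(\psi(r))$ be a smooth positive weight. Critical points of weighted area at
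fixed weighted volume have constant \emph{weighted mean curvature}
\[
 H_\rho=H+\langle D\log\rho,\nu\rangle .
\]
In Euclidean space, centered spheres are stable exactly when $\psi$ is convex \cite{RCBM}, and
G.~Chambers \cite{Chambers} proved that they are then isoperimetric. L.~Silini \cite{Silini}
obtained the analogue in real hyperbolic space and applied it to Hopf-symmetric sets in rank-one
spaces.

Alexandrov theorems in this setting were recently found by F.~Johne and L.~Silini
\cite{Johne-Silini}, and independently by J.~Bai and C.~Xia \cite{Bai-Xia}; see also
\cite{Bai-Xia-Reilly}. They rest on weighted Heintze--Karcher inequalities. They apply to space
forms and warped products, under a differential inequality of third order for $\psi$. This
inequality holds for the expander weight $\psi=\alpha r^2$ in $\R^{n+1}$, but fails for
asymptotically linear examples such as $\psi=\sqrt{1+r^2}$. Johne and Silini conjectured that
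convexity of $\psi$ is enough.

Our main result is an Alexandrov theorem in the rank-one spaces of non-constant curvature. It puts
no condition on the dimension, on the value of $H_\rho$, or on the shape of the hypersurface.

\begin{theorem}[Alexandrov Theorem in weighted rank-one symmetric spaces] \ \\
Let $\K\in\{\C,\Quat,\Oct\}$ and $d=\dim_\R\K$. Let $M=\K H^m$ with $m\ge2$ (and $m=2$ if
$\K=\Oct$), normalized so that its sectional curvatures range over $[-4,-1]$. Let
$\rho=\exp(\psi(r))$ be a smooth weight on $M$ with
\begin{equation}\label{eq:hypothesis}
 \psi''(r)\ \ge\ \frac{2d}{\cosh^2 r}\qquad\text{for all } r>0 .
\end{equation}
Then every smooth, closed, connected and embedded hypersurface of $M$ with constant weighted mean
curvature is a geodesic sphere centered at $o$.
\label{Theorem:RankOne}
\end{theorem}

Condition \eqref{eq:hypothesis} says that $\rho/\cosh^{2d}r$ is log-convex. It does not depend on
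$m$, and it is preserved when $\rho$ is multiplied by any smooth radial log-convex weight. It holds
for the weights $\exp(\alpha r^2)$ with $\alpha\ge d$. It also holds for $\cosh^\alpha r$ with
$\alpha\ge 2d$, where $\psi$ is asymptotically linear; in the complex case these are powers of the
Bergman kernel on the diagonal.

In constant curvature the right-hand side of \eqref{eq:hypothesis} can be replaced by zero.

\begin{theorem}[Alexandrov Theorem for log-convex weights] \ \\
Let $n\ge1$, and let $M^{n+1}$ be the simply connected space form of curvature $\kappa\le0$. Let
$\rho=\exp(\psi(r))$ be a smooth weight on $M$ with $\psi''(r)\ge0$ and $\psi'(r)>0$ for all
$r>0$. Then every smooth, closed, connected and embedded hypersurface of $M$ with constant weighted
mean curvature is a geodesic sphere centered at $o$.
\label{Theorem:SpaceForms}
\end{theorem}

This proves the conjecture of \cite{Johne-Silini} for all log-convex weights for which it can
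hold. Indeed, if $\psi$ is convex and $\psi'(r_0)=0$ for some $r_0>0$, then $\rho$ is constant on
$B_{r_0}(o)$, and every sphere in this ball has constant weighted mean curvature. Embeddedness
cannot be dropped either, as the example of M.~Qi \cite{Qi} shows.

We stress that Theorem \ref{Theorem:RankOne} does not cover the constant weight, so it does not
answer the unweighted question above. We also do not claim that the constant $2d$ is optimal.

The proof keeps one feature of the reflection method that makes sense without reflections. Let
$\Omega$ be the enclosed domain. We look for the smallest ball $\overline{B_s(o)}$ with the
following property: if $x\in\overline\Omega$, and $y$ is closer than $x$ to every point of the
ball, then $y\in\Omega$. In Euclidean space this amounts to moving all planes at once, as in the
work of B.~Chow and R.~Gulliver \cite{Chow-Gulliver}. In general, the role of the plane is played
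by the bisector of $x$ and $y$, and these bisectors are the ones studied by G.~D.~Mostow
\cite{Mostow} and W.~Goldman \cite{Goldman}. If $s>0$, we find two points of the hypersurface whose
normals point away from a common point of $\partial B_s(o)$. We compare the mean curvatures at
these points by a two-point maximum principle, in the spirit of B.~Andrews \cite{Andrews} and
S.~Brendle \cite{Brendle-Lawson}. For this the two tangent spaces have to be matched. We combine
the mirror coupling of W.~Kendall \cite{Kendall} and M.~Cranston \cite{Cranston} with a rotation
adapted to the $\K$-lines. The absence of reflections produces an error term. The key estimate,
Lemma \ref{Lemma:Coupling}, shows that this error is strictly smaller than the gain provided by the
weight $\cosh^{2d}r$, for every position of the two points.

The article is organized as follows. Section 2 collects the facts on rank-one spaces that we use.
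In Section 3 we compute the gain and the error for a pair of points equidistant from a point of
$\partial B_s(o)$. In Section 4 we carry out the sliding argument and prove Theorem
\ref{Theorem:RankOne}. Theorem \ref{Theorem:SpaceForms} is proved in the appendix.

\section{Preliminaries}

In Sections 2--4 we let $M^{n+1}=\K H^m$ with $m\ge 2$ and $n+1=dm$. We allow $\K=\R$, in which
case $d=1$, the curvature is $-1$, and $\C$ is to be read as $\R$ below. We write $D$ for the
Levi--Civita connection and the gradient, $\partial_r=Dr$, and $B_s=B_s(o)$. For a hypersurface
with unit normal $\nu$ we set $h(X,Y)=\langle D_X\nu,Y\rangle$ and $H=\trace h$. Since $\rho$ is
smooth at $o$, we have $\psi'(0)=0$.

We need three standard facts; see \cite[\S19]{Mostow} and \cite[Chapter II.10]{Bridson-Haefliger}.

\emph{Lines.} Each unit vector $u\in T_cM$ lies in a $\K$-line $L_u\subseteq T_cM$ of real
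dimension $d$. The Jacobi operator of $u$ has eigenvalue $-4$ on $L_u\cap u^\perp$ and eigenvalue
$-1$ on $L_u^\perp$. This splitting is parallel along the geodesic in direction $u$. We write
$\Pi_u$ for the orthogonal projection onto $L_u$.

\emph{Normal form.} Fix a subfield $\C\subseteq\K$. Let $e,p\in T_cM$ with $|e|=1$. The stabilizer
of $e$ acts transitively on pairs of unit vectors in $(L_e\cap e^\perp)\times L_e^\perp$. Hence we
can identify $T_cM$ isometrically with $\K^2\oplus\K^{m-2}$ in such a way that $e=(1,0)$ and
$p\in\C\times[0,\infty)\subseteq \K^2$, and that
\[
 L_u=\{uw:=(zw,\gamma w): w\in\K\}\qquad\text{for all unit vectors } u=(z,\gamma)\in\C\times\R .
\]
Left multiplication makes $\K$ a Hermitian vector space over $\C$, also for $\K=\Oct$. Thus
complex $2\times2$ matrices act on $\K^2$. For a Hermitian matrix $S$, $v\in\C^2$ and $w\in\K$ we
have $\langle S(vw),vw\rangle=(v^*Sv)\,|w|^2$. The projection $\Pi_u$ acts as the matrix $uu^*$ on
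$\K^2$ and vanishes on $\K^{m-2}$.

\emph{Law of cosines.} For unit vectors $e=(1,0)$ and $u=(z,\gamma)$ in normal form, and
$\ell,\tau\in\R$,
\begin{equation}\label{eq:cosines}
 \cosh\dist\big(\exp_c(\ell u),\exp_c(\tau e)\big)=|\cosh\ell\cosh\tau-z\sinh\ell\sinh\tau| .
\end{equation}
Note that $\Real z=\langle u,e\rangle$ and $|z|=|\Pi_ue|$.

We work with the smooth function
\[
 U(x,c)=\cosh^2\dist(x,c).
\]
For $x=\exp_c(\ell\omega)$ with $|\omega|=1$ and $\ell\ge 0$ we put $p(x,c)=\tanh(\ell)\,\omega$.
Then $p(\cdot,c)$ is a diffeomorphism from $M$ onto the open unit ball of $T_cM$, and
$U=(1-|p|^2)^{-1}$. For $p=t\omega$ with $0<t<1$ we set $\delta=\sqrt{1-t^2}$ and
\[
 P(p)=t^2\,\Pi_\omega,\qquad
 N_p=\delta\,(I-\Pi_\omega)+\delta^2\,\Pi_\omega .
\]
We also set $P(0)=0$. In normal form $P(p)$ is the matrix $pp^*$.

\begin{lemma}[Derivatives of $U$] \ \\
Let $x,c\in M$ and $p=p(x,c)$. For every unit vector $v\in T_cM$ and every $\tau\in\R$,
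\begin{equation}\label{eq:U-geodesic}
 U(x,\exp_c(\tau v))
 =U(x,c)\Big(1-\langle p,v\rangle\sinh2\tau+\big(1+\langle P(p)v,v\rangle\big)\sinh^2\tau\Big).
\end{equation}
In particular $D_cU=-2Up$. Now let $p=t\omega\neq0$, and let $\Sigma$ be a hypersurface through $x$
with $\nu(x)=D\dist(\cdot,c)$. Identify $T_x\Sigma$ with $\omega^\perp\subseteq T_cM$ by parallel
transport. Then for $X\in T_x\Sigma$ the derivative of $p(\cdot,c)$ in direction $X$ is $N_pX$, and
the Hessian of $U(\cdot,c)|_\Sigma$ at $x$ is $2U\,\mathcal B_x$, where
\begin{equation}\label{eq:B}
 \mathcal B_x(X)=|X|^2+t^2|\Pi_\omega X|^2-t\,h(X,X).
\end{equation}
\label{Lemma:Derivatives}
\end{lemma}

\begin{proof}
Squaring \eqref{eq:cosines} gives \eqref{eq:U-geodesic}. Exchanging $x$ and $c$, we see that
$U(\cdot,c)$ has gradient $2tU\nu$ and Hessian $2U(|X|^2+t^2|\Pi_\omega X|^2)$ at $x$. This gives
\eqref{eq:B}. Let $t=\tanh\ell$. The Jacobi fields vanishing at $c$ grow like $\sinh\ell$ on
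$L_\omega^\perp$ and like $\sinh\ell\cosh\ell$ on $L_\omega\cap\omega^\perp$. Since $\ell$ is
stationary in direction $X$, the derivative of $p$ is
\[
 \frac{t}{\sinh\ell}(I-\Pi_\omega)X+\frac{t}{\sinh\ell\cosh\ell}\Pi_\omega X=N_pX. \qedhere
\]
\end{proof}

\section{Geometric observations for balanced pairs}

Let $s>0$ and $c\in\partial B_s$, and let $e=\partial_r(c)$, so that $o=\exp_c(-se)$. We call two
points $x_\pm=\exp_c(\ell\omega_\pm)$ a \emph{balanced pair} if $\ell>0$, $|\omega_\pm|=1$, and
$\omega_+-\omega_-$ is a positive multiple of $e$. In normal form this means
\[
 \omega_\pm=(z_\pm,\gamma),\qquad z_\pm=\pm a+ib,\qquad a>0,\quad\gamma\ge0,\quad
 a^2+b^2+\gamma^2=1 .
\]
Let $\nu_\pm=D\dist(\cdot,c)$ at $x_\pm$, and let $r_\pm=r(x_\pm)$ and
$\mu_\pm=\langle\partial_r,\nu_\pm\rangle$. If $x_-=o$ we put $\mu_-=0$. We use the abbreviations
\begin{gather*}
 t=\tanh\ell,\qquad \delta=\sqrt{1-t^2},\qquad T=\tanh s,\qquad \theta=tT,\qquad
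 \zeta=a^2+b^2=1-\gamma^2,\\
 A=1+\theta^2\zeta,\qquad G=\frac{1-\theta^2\zeta}{A^2-4\theta^2a^2}.
\end{gather*}
Observe that $|1+\theta z_\pm|^2=A\pm2\theta a$. So the denominator of $G$ lies in $(0,4]$.

We first compute how much the weight distinguishes $x_+$ from $x_-$.

\begin{lemma}[Gain from the weight] \ \\
Every balanced pair satisfies $r_+>s$ and
\begin{gather}
 \cosh^2r_+-\cosh^2r_-=4\theta a\cosh^2s\cosh^2\ell, \label{eq:radii}\\
 (1-\mu_\pm^2)\sinh^2r_\pm=\sinh^2s\,\Big(\gamma^2+\frac{b^2\delta^2}{A\pm2\theta a}\Big).
 \label{eq:sines}
\end{gather}
Moreover $\mu_+>0$ and $\mu_+\ge|\mu_-|$. If $\psi'(0)=0$ and $\psi$ satisfies
\eqref{eq:hypothesis}, then
\begin{equation}\label{eq:gain}
 \psi'(r_+)\mu_+-\psi'(r_-)\mu_-\ \ge\ 4d\,T\delta^2\,a\,G .
\end{equation}
\label{Lemma:Gain}
\end{lemma}

\begin{proof}
By \eqref{eq:cosines} we have
\[
 \cosh r_\pm=|\cosh\ell\cosh s+z_\pm\sinh\ell\sinh s|=\cosh s\cosh\ell\,|1+\theta z_\pm| .
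\]
This gives $r_+>s$ and \eqref{eq:radii}. Taking the logarithmic derivative in $\ell$ we get
\[
 \mu_\pm\tanh r_\pm=\Real W_\pm,\qquad W_\pm=\frac{t+Tz_\pm}{1+\theta z_\pm}.
\]
The real part of $(t+Tz_+)(1+\theta\bar z_+)$ is $t+Ta+t\theta a+T\theta\zeta>0$, so $\mu_+>0$.
From $\tanh^2r_\pm=1-\delta^2(1-T^2)/(A\pm2\theta a)$ we compute
\[
 \tanh^2r_\pm-|W_\pm|^2=\frac{T^2\delta^2\gamma^2}{A\pm2\theta a},\qquad
 \Imag W_\pm=\frac{T\delta^2b}{A\pm2\theta a}.
\]
Add the square of the second identity to the first and multiply by $\cosh^2r_\pm$. The result is
\eqref{eq:sines}. Since $r_+>r_-$, it implies $1-\mu_+^2\le1-\mu_-^2$, and hence
$\mu_+\ge|\mu_-|$.

Next, $(1+\theta z_+)(1+\theta z_-)=1-\theta^2\zeta+2i\theta b$ has squared modulus
$A^2-4\theta^2a^2$. Therefore
\[
 \Real(W_+-W_-)=\Real\frac{2aT\delta^2}{(1+\theta z_+)(1+\theta z_-)}=2T\delta^2\,a\,G .
\]
Write $\psi=2d\log\cosh r+\chi$. The first summand contributes $2d\Real(W_+-W_-)$ to the left-hand
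side of \eqref{eq:gain}. By \eqref{eq:hypothesis} the function $\chi'$ is nonnegative and
nondecreasing, so $\chi'(r_+)\mu_+\ge\chi'(r_-)\mu_-$. This proves \eqref{eq:gain}.
\end{proof}

Next we estimate the cost of matching $L_{\omega_+}^\perp$ with $L_{\omega_-}^\perp$. It has to be
measured with the inverse of the operator $Q$ on $T_cM$ that is the identity on $\K^{m-2}$ and acts
on $\K^2$ as
\begin{equation}\label{eq:Q}
 Q=\begin{pmatrix}1+\theta^2&\theta\gamma\\ \theta\gamma&1\end{pmatrix}.
\end{equation}
This matrix has determinant $A\ge1$ and trace at most $3$, so $Q\ge\frac13I$.

\begin{lemma}[Trace inequality for balanced pairs] \ \\
Let $\K\neq\R$. For every balanced pair there is an orthogonal map $\Theta$ of $T_cM$ such that the
operator $Z=(I-\Pi_{\omega_+})-(I-\Pi_{\omega_-})\Theta$ satisfies
\begin{equation}\label{eq:coupling}
 \trace\big(Z^{\top}Q^{-1}Z\big)\ \le\ d\,a^2\Big(8G-\frac{1-\theta^2}{32}\Big).
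\end{equation}
\label{Lemma:Coupling}
\end{lemma}

\begin{proof}
The unit vectors $v_\pm=(\gamma,-\bar z_\pm)\in\C^2$ are Hermitian orthogonal to $\omega_\pm$. So
$\K^2$ is the orthogonal sum of $L_{\omega_\pm}=\omega_\pm\K$ and $v_\pm\K$. Given
$\varepsilon\in\C$ with $|\varepsilon|=1$, define $\Theta$ to be the identity on $\K^{m-2}$ and put
\[
 \Theta(\omega_+w)=\omega_-w,\qquad\Theta(v_+w)=(\varepsilon v_-)w\qquad(w\in\K).
\]
Then $Z$ vanishes on $L_{\omega_+}\oplus\K^{m-2}$, and $Z(v_+w)=(v_+-\varepsilon v_-)w$. In terms
of the Hermitian product $(v,v')=v'^*Q^{-1}v$ on $\C^2$, the left-hand side of
\eqref{eq:coupling} equals $d\,V$, where $V=(v_+-\varepsilon v_-,v_+-\varepsilon v_-)$. We choose
$\varepsilon$ so that $V$ is minimal, that is,
\[
 V=(v_+,v_+)+(v_-,v_-)-2|(v_+,v_-)| .
\]
We have
\[
 Q^{-1}=\frac1A\begin{pmatrix}1&-\theta\gamma\\-\theta\gamma&1+\theta^2\end{pmatrix},
 \qquad A=\gamma^2+(1+\theta^2)\zeta ,
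\]
and hence $(v_\pm,v_\pm)=1\pm2\theta\gamma^2a/A$. The Gram determinant of $v_+,v_-$ is
$|\det(v_+,v_-)|^2/A=4a^2\gamma^2/A$. Since $A+\theta^2\gamma^2=1+\theta^2$, it follows that
\[
 |(v_+,v_-)|^2=1-\frac{E}{A^2},\qquad\text{where } E=4a^2\gamma^2(1+\theta^2).
\]
In particular $E\le A^2$, and
\[
 V=2-2\sqrt{1-E/A^2}=\frac{2E/A^2}{1+\sqrt{1-E/A^2}}\le\frac{2E}{2A^2-E}
 =\frac{8a^2\gamma^2(1+\theta^2)}{2A^2-E}.
\]
Using $2(1-\theta^2\zeta)-\gamma^2(1+\theta^2)=(1-\theta^2)(1+\zeta)$ we obtain the identity
\[
 G-\frac{\gamma^2(1+\theta^2)}{2A^2-E}
 =\frac{(1-\theta^2)\big((1+\zeta)A^2-E\big)+\theta^2\zeta E}{(A^2-4\theta^2a^2)(2A^2-E)} .
\]
The denominator is at most $32$. The bounds $E\le A^2$ and $E\le8\zeta$ give
\[
 (1+\zeta)A^2-E\ge\max\{\zeta,\,1-7\zeta\}\ge\tfrac18 .
\]
Thus $V\le8a^2G-(1-\theta^2)a^2/32$, as claimed.
\end{proof}

\section{Sliding bisectors}

Throughout this section $\Omega\subseteq M$ is a nonempty bounded open set with smooth boundary
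$\Sigma$ and outward unit normal $\nu$. We assume that $\Omega$ is \emph{not} a ball centered at
$o$. No equation is imposed on $\Sigma$ until the proof of Theorem \ref{Theorem:RankOne}.

For $s\ge0$ we define
\begin{equation}\label{eq:Lambda}
 \Lambda(s)=\max_{x\in\overline\Omega,\ y\in M\setminus\Omega}\ \ \min_{c\in\overline{B_s}}\
 \frac{U(x,c)}{U(y,c)} ,
\end{equation}
with $\overline{B_0}=\{o\}$. Taking $x=y\in\Sigma$ shows that $\Lambda\ge1$. Taking $c=o$ shows
that only pairs with $r(y)\le r(x)$ matter. So the maximum is attained, and $\Lambda$ is continuous
and nonincreasing. If $\overline\Omega\subseteq\overline{B_s}$, the choice $c=x$ gives
$\Lambda(s)=1$. If we had $\Lambda(0)=1$, then $r(x)\le r(y)$ for all $x\in\overline\Omega$ and
$y\notin\Omega$, and $\Omega$ would be a centered ball. Hence
\[
 s_0=\min\{s\ge0:\Lambda(s)=1\}\in(0,\infty).
\]

At $s=s_0$ the maximum in \eqref{eq:Lambda} might be attained only for $x=y$. We therefore work
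with $s\in(s_0/2,s_0)$, where $\Lambda=\Lambda(s)>1$, and let $s\uparrow s_0$. For each such $s$ we
fix a maximizing pair $(x,y)$ and a minimizing point $c$ for this pair. We write
\[
 p_x=p(x,c),\qquad p_y=p(y,c),\qquad T=\tanh s,\qquad U_0=U(x,c)=\Lambda\,U(y,c).
\]
Note that $|p_x|>|p_y|$, and that $x,y,c$ stay in a fixed compact set. The symbols $O(\cdot)$ and
$o(\cdot)$ refer to the limit $s\uparrow s_0$, with constants independent of $s$.

\begin{proposition}[Position of the minimizing point] \ \\
The point $c$ lies on $\partial B_s$, and $p_x-p_y=2\alpha e$ with $e=\partial_r(c)$ and
$\alpha>0$. The function $F=U(x,\cdot)-\Lambda U(y,\cdot)$ is positive on
$\overline{B_s}\setminus\{c\}$. The Hessian of $F|_{\partial B_s}$ at $c$ is the restriction to
$e^\perp$ of $2U_0\mathcal Q$, where
\[
 \mathcal Q=P(p_x)-P(p_y)+\frac{2\alpha}{T}\big(I+T^2\Pi_e\big).
\]
If $p_x=(z,\gamma')$ in normal form, then
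\begin{equation}\label{eq:Q-lower}
 \mathcal Q\ \ge\ \frac{2\alpha}{T}
 \left[\begin{pmatrix}1+T^2&T\gamma'\\ T\gamma'&1\end{pmatrix}\oplus I\right]>0 .
\end{equation}
\label{Proposition:Position}
\end{proposition}

\begin{proof}
We have $F\ge0$ on $\overline{B_s}$ and $F(c)=0$. By Lemma \ref{Lemma:Derivatives} the gradient of
$F$ at $c$ is $-2U_0(p_x-p_y)\ne0$. So $c\in\partial B_s$, and $p_x-p_y$ is a positive multiple of
$e$. In normal form $p_y=(z-2\alpha,\gamma')$, and
\[
 P(p_x)-P(p_y)=\begin{pmatrix}|p_x|^2-|p_y|^2&2\alpha\gamma'\\2\alpha\gamma'&0\end{pmatrix}\oplus0 .
\]
Since $|p_x|>|p_y|$ and $0\le\gamma'<1$, this implies \eqref{eq:Q-lower}.

Now consider
\[
 \tilde F=F+\frac{2\alpha U_0}{T}\Big(\frac{U(o,\cdot)}{\cosh^2s}-1\Big).
\]
Then $\tilde F\le F$ on $\overline{B_s}$, with equality on $\partial B_s$. We apply
\eqref{eq:U-geodesic} to $x$, $y$ and $o$, using $p(o,c)=-Te$. The terms with $\sinh2\tau$ cancel,
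and for every unit vector $v\in T_cM$ we find
\[
 \tilde F(\exp_c(\tau v))=U_0\,\langle\mathcal Qv,v\rangle\sinh^2\tau .
\]
Thus $\tilde F>0$ on $M\setminus\{c\}$, and $c$ is a critical point of $\tilde F$ with Hessian
$2U_0\mathcal Q$. The remaining claims follow.
\end{proof}

For $w\in T_cM$ we define
\[
 \|w\|_*^2=\max_{v\perp e}\big(2\langle w,v\rangle-\langle\mathcal Qv,v\rangle\big).
\]
Then $\|\cdot\|_*$ is a seminorm with $\|e\|_*=0$.

\begin{proposition}[Two-point maximum principle] \ \\
There is $\ell_0>0$ such that the following holds for all $s$ close to $s_0$. The points $x$ and
$y$ lie on $\Sigma$, they have distance at least $\ell_0$ from $c$, and $\nu=D\dist(\cdot,c)$ at
both of them. For all $X\in T_x\Sigma$ and $Y\in T_y\Sigma$,
\begin{equation}\label{eq:second-order}
 \mathcal B_x(X)-\mathcal B_y(Y)\ \le\ \|N_{p_x}X-N_{p_y}Y\|_*^2 .
\end{equation}
\label{Proposition:TwoPoint}
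\end{proposition}

\begin{proof}
Let $\mathcal F(x',y')=\min_{\overline{B_s}}\big(U(x',\cdot)-\Lambda U(y',\cdot)\big)$. By the
definition of $\Lambda$ we have $\mathcal F\le0$ on $\overline\Omega\times(M\setminus\Omega)$, with
equality at $(x,y)$. By Proposition \ref{Proposition:Position}, for $(x',y')$ near $(x,y)$ every
minimizing point is close to $c$, and it lies on $\partial B_s$ because $DF(c)\neq0$. As $c$ is a
nondegenerate minimum of $F|_{\partial B_s}$, the implicit function theorem shows that $\mathcal F$
is smooth near $(x,y)$. Its partial gradients at $(x,y)$ are $D_xU(x,c)$ and $-\Lambda D_yU(y,c)$.

Since $|p_x|>0$, the first of these is nonzero. Hence $x\in\Sigma$ and
$\nu(x)=D\dist(\cdot,c)$. Choose $\ell_0>0$ so that $\Omega$ contains an open ball of radius
$2\ell_0$ tangent to $\Sigma$ at any given point. If $\dist(x,c)\le2\ell_0$, then this ball at $x$
would contain the open ball of radius $\dist(x,c)$ around $c$, and with it the point
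$y\notin\Omega$. So $\dist(x,c)>2\ell_0$. Since $\Lambda(s)\to1$, we get $\dist(y,c)\ge\ell_0$ for
$s$ close to $s_0$. Then the second gradient is nonzero too. Hence $y\in\Sigma$ and
$\nu(y)=D\dist(\cdot,c)$.

It follows that $(x,y,c)$ is a critical point of $U(x',c')-\Lambda U(y',c')$ on
$\Sigma\times\Sigma\times\partial B_s$. By Lemma \ref{Lemma:Derivatives} and Proposition
\ref{Proposition:Position}, its Hessian in the direction $(X,Y,v)$ is
\[
 2U_0\Big(\mathcal B_x(X)-\mathcal B_y(Y)-2\langle N_{p_x}X-N_{p_y}Y,v\rangle
 +\langle\mathcal Qv,v\rangle\Big).
\]
The Hessian of $\mathcal F|_{\Sigma\times\Sigma}$ is the minimum of this expression over
$v\perp e$. It is nonpositive, which is \eqref{eq:second-order}.
\end{proof}

The pair $(x,y)$ is not balanced, because $|p_x|\ne|p_y|$. The next result shows that the defect is
negligible, even if $\dist(x,y)$ tends to zero.

\begin{proposition}[The maximizing pair is almost balanced] \ \\
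The number $\eta=\frac12\langle p_x+p_y,e\rangle$ satisfies $\eta=o(\alpha)$.
\label{Proposition:AlmostBalanced}
\end{proposition}

\begin{proof}
We have
\[
 4\alpha\eta=|p_x|^2-|p_y|^2=\frac{U(x,c)-U(y,c)}{U(x,c)\,U(y,c)} ,
\]
and the right-hand side tends to zero as $\Lambda(s)\to1$. We claim that it is also $O(\alpha^3)$.
Since $\dist(x,y)=O(\alpha)$, we only need to check this when $x$ and $y$ are close. In that case
they are joined by a geodesic of $\Sigma$ of length $L\le2\dist(x,y)$. Along this curve the
function $U(\cdot,c)$ is uniformly bounded in $C^3$. By Proposition \ref{Proposition:TwoPoint} its
derivative vanishes at both endpoints. So the derivative is $O(L^2)$ everywhere, and
$U(x,c)-U(y,c)=O(L^3)$. This proves the claim. Finally,
\[
 \frac{\eta}{\alpha}=\Big(\frac{\alpha\eta}{\alpha^3}\Big)^{2/3}(\alpha\eta)^{1/3}\longrightarrow0 .
 \qedhere
\]
\end{proof}

The vectors $p_+=p_x-\eta e$ and $p_-=p_y-\eta e$ have the same length $t$. For $s$ close to $s_0$
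this length stays in a compact subset of $(0,1)$. So there is a balanced pair $x_\pm$ with
$p(x_\pm,c)=p_\pm=t\omega_\pm$, and we use the notation of Section 3 for it. We have $\alpha=ta$
and $\gamma'=t\gamma$. In particular $\eta=o(a)$, and the quantities $t$, $\delta$, $T$ and
$1-\theta^2$ are bounded away from zero.

\begin{proposition}[Comparison of mean curvatures] \ \\
If $\K\ne\R$, then
\begin{equation}\label{eq:comparison}
 H(y)-H(x)\ \le\ d\,T\delta^2\,a\,\Big(4G-\frac{1-\theta^2}{64}\Big)+o(a).
\end{equation}
If $\K=\R$, then $H(y)-H(x)\le o(a)$.
\label{Proposition:Comparison}
\end{proposition}

\begin{proof}
For a vector $p=|p|\,\omega$ with $0<|p|<1$ put $\delta_p=\sqrt{1-|p|^2}$, and define
$S_p:T_cM\oplus T_cM\to\omega^\perp$ by
\[
 S_p(\xi,\xi')=\delta_p\,(I-\omega\otimes\omega)\,\xi+|p|\,(I-\Pi_\omega)\,\xi' .
\]
The operator $S_pS_p^{\top}$ equals $1$ on $L_\omega^\perp$ and $\delta_p^2$ on
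$L_\omega\cap\omega^\perp$. In other words,
\begin{equation}\label{eq:covariance}
 S_pS_p^{\top}=\delta_p^{-2}N_p^2\qquad\text{on }\omega^\perp .
\end{equation}
Let $R=I-2e\otimes e$. Let $\Theta$ be the map of Lemma \ref{Lemma:Coupling} if $\K\neq\R$, and let
$\Theta=R$ if $\K=\R$. We choose an orthonormal basis $(\xi_j,\xi_j')_j$ of $T_cM\oplus T_cM$ and
set
\[
 X_j=N_{p_x}^{-1}S_{p_x}(\xi_j,\xi_j'),\qquad Y_j=N_{p_y}^{-1}S_{p_y}(R\xi_j,\Theta\xi_j').
\]
The vectors $(R\xi_j,\Theta\xi_j')$ form an orthonormal basis as well. So by \eqref{eq:covariance}
the tensors $\sum_jX_j\otimes X_j$ and $\sum_jY_j\otimes Y_j$ are $\delta_{p_x}^{-2}$ and
$\delta_{p_y}^{-2}$ times the identity of the respective tangent space of $\Sigma$. We insert
$(X_j,Y_j)$ into \eqref{eq:second-order} and sum over $j$. By \eqref{eq:B} the left-hand side
becomes
\[
 \frac{n+(d-1)|p_x|^2-|p_x|H(x)}{\delta_{p_x}^2}-\frac{n+(d-1)|p_y|^2-|p_y|H(y)}{\delta_{p_y}^2}
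 =\frac{t}{\delta^2}\big(H(y)-H(x)\big)+O(\eta).
\]

On the right-hand side, $S_p$ depends smoothly on $p$, so
\[
 N_{p_x}X_j-N_{p_y}Y_j=S_{p_+}(\xi_j,\xi_j')-S_{p_-}(R\xi_j,\Theta\xi_j')+O(\eta).
\]
Since $R\omega_+=\omega_-$, the vector
\[
 (I-\omega_+\otimes\omega_+)\xi_j-(I-\omega_-\otimes\omega_-)R\xi_j
 =(I-R)(I-\omega_+\otimes\omega_+)\xi_j
\]
is a multiple of $e$, and the seminorm does not see it. Let
$Z=(I-\Pi_{\omega_+})-(I-\Pi_{\omega_-})\Theta$. We conclude that
\begin{equation}\label{eq:mismatch}
 \|N_{p_x}X_j-N_{p_y}Y_j\|_*=\|t\,Z\xi_j'+O(\eta)\|_* .
\end{equation}
Since $T\gamma'=\theta\gamma$ and $T\ge\theta$, the bound \eqref{eq:Q-lower} gives
$\mathcal Q\ge(2ta/T)\,Q$ with $Q$ as in \eqref{eq:Q}. Therefore
\[
 \|w\|_*^2\le\frac{T}{2ta}\langle Q^{-1}w,w\rangle\qquad\text{for all } w\in T_cM .
\]
In particular, the error term in \eqref{eq:mismatch} has seminorm $O(\eta/\sqrt a)=o(\sqrt a)$.

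If $\K=\R$, then $\Pi_\omega=\omega\otimes\omega$, so $Z\xi_j'$ is also a multiple of $e$. The sum
of the right-hand sides is then $o(a)$. If $\K\ne\R$, then Lemma \ref{Lemma:Coupling} gives
\[
 \sum_j\|t\,Z\xi_j'\|_*^2\le\frac{tT}{2a}\trace\big(Z^{\top}Q^{-1}Z\big)
 \le d\,tT\,a\,\Big(4G-\frac{1-\theta^2}{64}\Big).
\]
This bound is $O(a)$, so the error terms change the sum only by $o(a)$. Multiplying by
$\delta^2/t$ completes the proof.
\end{proof}

\begin{proof}[Proof of the Alexandrov Theorem, Theorem \ref{Theorem:RankOne}] \ \\
Since $M$ is diffeomorphic to $\R^{n+1}$, the hypersurface $\Sigma$ bounds a bounded open set
$\Omega$, and $H_\rho$ is constant with respect to the outward normal. Suppose that $\Omega$ is not
a ball centered at $o$. Then the results of this section apply.

Consider the derivative of $\log\rho$ in the direction $D\dist(\cdot,c)$, at the point with
coordinate $p$. It is a smooth function of $c$ and $p$ for $0<|p|<1$. The equation
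$H_\rho(x)=H_\rho(y)$ and Proposition \ref{Proposition:TwoPoint} therefore give
\begin{equation}\label{eq:equation}
 H(y)-H(x)=\langle D\log\rho,\nu\rangle(x)-\langle D\log\rho,\nu\rangle(y)
 =\psi'(r_+)\mu_+-\psi'(r_-)\mu_-+o(a).
\end{equation}
We bound the right-hand side from below by \eqref{eq:gain}, and the left-hand side from above by
\eqref{eq:comparison}. The terms containing $G$ cancel, and we are left with
\[
 \frac{d\,T\delta^2(1-\theta^2)}{64}\,a\le o(a).
\]
This is impossible, because $a>0$ and $T\delta^2(1-\theta^2)$ is bounded away from zero. Hence
$\Sigma$ is a geodesic sphere centered at $o$.
\end{proof}

\appendix

\section{Log-convex weights in spaces of constant curvature}

In constant curvature there is no error term to absorb, but the gain may vanish for one special
position of the pair. We exclude this position with an actual reflection.

\begin{proof}[Proof of Theorem \ref{Theorem:SpaceForms} for $\kappa<0$] \ \\
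After scaling we have $\kappa=-1$, so we are in the case $\K=\R$, where $b=0$. Let $\lambda$ be the
value of $H_\rho$, and suppose that the enclosed set $\Omega$ is not a ball centered at $o$. By
\eqref{eq:equation} and Proposition \ref{Proposition:Comparison},
\begin{equation}\label{eq:Gamma}
 \Gamma:=\psi'(r_+)\mu_+-\psi'(r_-)\mu_-\le o(a).
\end{equation}

\emph{Step 1: the points become collinear.} Since $\psi'$ is nondecreasing, Lemma \ref{Lemma:Gain}
gives
\[
 \Gamma\ge\psi'(r_+)(\mu_+-|\mu_-|)\ge\tfrac12\psi'(s_0/2)\,(\mu_+^2-\mu_-^2).
\]
If $\gamma>0$, then $r_->0$ by \eqref{eq:sines}, and \eqref{eq:radii} and \eqref{eq:sines} imply
\[
 \mu_+^2-\mu_-^2=\gamma^2\sinh^2s\;\frac{\sinh^2r_+-\sinh^2r_-}{\sinh^2r_+\,\sinh^2r_-}
 \ge C^{-1}\gamma^2a
\]
with $C$ independent of $s$. Now \eqref{eq:Gamma} forces $\gamma\to0$, and so $a\to1$. We pass to
the limit along a sequence $s\uparrow s_0$ and keep the same letters. We obtain
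$c\in\partial B_{s_0}$, a number $\ell>0$, and points $x=\exp_c(\ell e)$ and $y=\exp_c(-\ell e)$ of
$\Sigma$ at which $\nu=D\dist(\cdot,c)$. By \eqref{eq:equation} and \eqref{eq:Gamma} they satisfy
\[
 H(y)-H(x)=\psi'(\ell+s_0)-\langle D\log\rho,\nu\rangle(y)\le0 .
\]
If $\ell\le s_0$, then $\langle D\log\rho,\nu\rangle(y)\le0$, which is a contradiction. So
$\ell>s_0$ and $\langle D\log\rho,\nu\rangle(y)=\psi'(\ell-s_0)\le\psi'(\ell+s_0)$. Hence
$H(x)=H(y)$.

\emph{Step 2: $\Sigma$ osculates a sphere at $x$.} Both $T_x\Sigma$ and $T_y\Sigma$ are now
identified with $e^\perp$. Since $a\to1$, the inequality \eqref{eq:second-order} passes to the
limit and gives
\[
 \mathcal B_x(X)-\mathcal B_y(Y)\le C|X-Y|^2\qquad\text{for all } X,Y\in e^\perp .
\]
Taking $Y=X$ we get $\mathcal B_x\le\mathcal B_y$. The two forms have the same trace because
$H(x)=H(y)$, so they are equal. Taking $Y=(1+\tau)X$ with small $\tau$ of either sign, we conclude
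that $\mathcal B_x=0$. Thus $\Sigma$ agrees with the sphere $\partial B_\ell(c)$ to second order at
$x$.

\emph{Step 3: reflection.} Let $\sigma_\tau$ be the reflection in the totally geodesic hypersurface
that meets the geodesic through $o$ and $c$ orthogonally at $\exp_c(\tau e)$, and let
$\sigma=\sigma_0$. If $x'\in\overline\Omega$ is close to $x$ and $\tau>0$ is small, then
$\sigma_\tau x'$ is strictly closer than $x'$ to every point of $\overline{B_{s_0}}$. Since
$\Lambda(s_0)=1$, this forces $\sigma_\tau x'\in\Omega$. Let $\tau\to0$. We find that $\sigma$ maps
a neighborhood of $x$ in $\Sigma$ to a hypersurface $\Sigma^*\subseteq\overline\Omega$. It touches
$\Sigma$ at $y=\sigma x$, and the normals agree there.

Let $x'\in\Sigma$ be at a small distance $\epsilon>0$ from $x$. Let $\varphi_+$ be the angle between
$\partial_r$ and the normal of $\Sigma$ at $x'$, and let $\varphi_-$ be the angle between
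$\partial_r$ and the normal of $\Sigma^*$ at $\sigma x'$. By Step 2 these angles agree up to
$o(\epsilon)$, as $\epsilon\to0$, with those of a balanced pair on $\partial B_\ell(c)$ with
$\gamma=(1+o(1))\,\epsilon/\sinh\ell$. So \eqref{eq:sines} gives
\[
 \varphi_\pm=\frac{\sinh s_0}{\sinh\ell\,\sinh(\ell\pm s_0)}\,\epsilon+o(\epsilon).
\]
Hence $\varphi_+<\varphi_-<\pi/2$ for small $\epsilon$. Also $r(x')>r(\sigma x')>0$, and $\sigma$
preserves the mean curvature. The weighted mean curvature of $\Sigma^*$ at $\sigma x'$ is therefore
\[
 \lambda-\psi'(r(x'))\cos\varphi_++\psi'(r(\sigma x'))\cos\varphi_-<\lambda .
\]
Thus near $y$ the hypersurface $\Sigma^*$ lies on the inner side of $\Sigma$ and satisfies
$H_\rho\le\lambda$. By the strong maximum principle it coincides with $\Sigma$ near $y$. This
contradicts the strict inequality above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:SpaceForms} for $\kappa=0$] \ \\
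Place $o$ at the origin of $\R^{n+1}$, and suppose again that $\Omega$ is not a centered ball. We
define $\Lambda(s)$ and $s_0$ by \eqref{eq:Lambda} with $U(x,c)=\exp|x-c|^2$, and we set
$p(x,c)=x-c$. For $x\ne y$ the minimum in \eqref{eq:Lambda} is attained only at $c=se$, where
$e=(x-y)/|x-y|$, and its logarithm is
\[
 |x|^2-|y|^2-2s|x-y| .
\]
This function is smooth for $x\neq y$, and its partial gradients are $2p_x$ and $-2p_y$. We have
$p_x-p_y=2\alpha e$ with $\alpha=|x-y|/2$, and $|p_x|^2-|p_y|^2=\log\Lambda(s)$ at a maximizing
pair. The proof of Proposition \ref{Proposition:TwoPoint} now applies, and differentiating twice
gives \eqref{eq:second-order} with
\[
 \mathcal B_x(X)=|X|^2-|p_x|\,h(X,X),\qquad N_p=I,\qquad
 \|w\|_*^2=\frac{s}{2\alpha}\,|w-\langle w,e\rangle e|^2 ,
\]
and with $\mathcal B_y$ defined in the same way. The proof of Proposition
\ref{Proposition:AlmostBalanced}, applied to the function $|\cdot-\,c|^2$, gives $\eta=o(\alpha)$.
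So we again obtain a balanced pair $x_\pm=c+\ell\omega_\pm$ with $\ell=|p_\pm|$ and $\alpha=\ell a$.

Let $\xi_j$ be an orthonormal basis of $\R^{n+1}$. Let $X_j$ be the projection of $\xi_j$ to
$T_x\Sigma$, and let $Y_j$ be the projection of $R\xi_j$ to $T_y\Sigma$. Then $X_j-Y_j$ is a
multiple of $e$ up to an error $O(\eta)$. Summing \eqref{eq:second-order} over $j$ gives
$H(y)-H(x)\le o(a)$, and hence \eqref{eq:Gamma}. The statements of Lemma \ref{Lemma:Gain} are
replaced by the elementary identities
\[
 r_\pm^2=s^2+\ell^2\pm2s\ell a,\qquad (1-\mu_\pm^2)\,r_\pm^2=s^2\gamma^2,\qquad
 \mu_+r_+=\ell+sa>0 .
\]
With these, Steps 1--3 hold as written once $\sinh$ is replaced by the identity function.
\end{proof}

\end{document}
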